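\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir}
\usepackage[authoryear,square]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\inp}[1]{\underline{#1}}
\newcommand{\bout}[1]{\overline{#1}}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\swap}{\mathsf{swap}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\idle}{{\circ}}
\newcommand{\rn}[1]{\textsc{#1}}

\title{Braiding by lifting: a short proof of the\\
diamond lemma for the $\pi$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perera and Cheney proved that concurrent transitions of the $\pi$-calculus
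commute up to a \emph{braiding}: an equality, a transposition of two free
names, or a transposition of two adjacent restrictions. Their proof is a
mechanised case analysis of pairs of derivations. We give a short proof of
the same theorem for the same calculus, with de Bruijn indices, unguarded
choice and replication, and with no appeal to structural congruence.

We regard a transition as an edit to a syntax tree in which names are links
to binders. Every transition consumes one or two prefixes and then lifts at
most one binder. Concurrent transitions consume their prefixes independently,
and two lifts commute unless they bring different binders to the same place.
This one exception accounts for both kinds of braid.
\end{abstract}

\section{Introduction}

In the $\pi$-calculus \citep{mpw92}, sending a private name enlarges its
scope, so a transition can rearrange parts of a term far from the prefixes it
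consumes. This complicates a basic fact about concurrency. If $t$ and $t'$ are
independent transitions of one process, each should leave a \emph{residual} of
the other, written $t'/t$ and $t/t'$, and the two residuals should have a
common target. Such \emph{diamond lemmas} underlie the permutation equivalence
of traces in the $\lambda$-calculus \citep{levy80} and in CCS \citep{bc89}.

\citet{pc18} found the exact form of the diamond lemma for the late
$\pi$-calculus. The two targets need not be equal. There are five kinds of
concurrent pair; three give equal targets, one gives targets that differ by
exchanging two free names, and one gives targets that differ by exchanging a
single pair of adjacent restrictions. Their proof is carried out in Agda. It
follows a concurrency relation with 27 rules and a residual function with 46
displayed equations, and it relies on a collection of identities between
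renamings and on the closure of transitions and braids under renaming.

Here we prove their theorem by first working out what a \emph{single}
transition does. Draw a process as a tree, with names as links to binders,
and draw its context as further binders above a marker $\star$. Then input,
extrusion and scope closure are all instances of one operation, which lifts a
binder to just above a given node (Lemma~\ref{lem:edit}). Concurrent
transitions can interfere only through their lifts
(Lemma~\ref{lem:independent}), and lifts commute unless two different binders
arrive at the same node (Lemma~\ref{lem:lifts}). A collision at $\star$
exchanges two free names, and a collision at a parallel composition exchanges
two restrictions.

The first of these lemmas is an induction with one case for each operator.
The other two need no induction. We look at pairs of derivations only to check
that our concurrency relation and residuals are those of Perera and Cheney,
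and those checks involve no names. We use their definitions and none of their
results. We also make precise the sense in which the braiding is unique, since
one degenerate case needs care. The proof has not been mechanised.

Section~\ref{sec:calculus} recalls the calculus and describes its transitions
as edits. Section~\ref{sec:concurrency} proves the diamond lemma, and
Section~\ref{sec:causal} extends it to traces. Sections~\ref{sec:related}
and~\ref{sec:conclusion} discuss earlier work and further directions.

\section{Synchronous $\pi$-calculus}
\label{sec:calculus}

Names $x,y,z$ are de Bruijn indices \citep{db72}. Processes and actions are
given by
\begin{align*}
P,Q,R,S &::= \nil \;\big|\; \inp{x}.P \;\big|\; \out{x}{y}.P \;\big|\; P+Q
  \;\big|\; P\mid Q \;\big|\; \nu P \;\big|\; {!P}\\
a &::= \inp{x} \;\big|\; \bout{x} \;\big|\; \out{x}{y} \;\big|\; \tau
\end{align*}
where input and restriction bind index $0$. A context $\Gamma$ is a natural
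number, and $\Gamma\vdash P$ says that the free indices of $P$ are below
$\Gamma$. The input $\inp{x}$ and the bound output $\bout{x}$ are the
\emph{bound} actions, ranged over by $b$; they lead from context $\Gamma$ to
$\Gamma+1$. The other actions, ranged over by $c$, keep the context.

\subsection{Renamings and labelled transitions}

A renaming $\rho:\Gamma\to\Delta$ is a function on indices. Its action
$\rho^*$ on processes and actions is the usual one: beneath a binder, $\rho$
is replaced by $\rho+1$, which fixes $0$ and sends $x+1$ to $\rho x+1$. The
semantics uses three renamings. The first, $\push$, sends $x$ to $x+1$. The
second, $\pop\,y$, sends $0$ to $y$ and $x+1$ to $x$. The third, $\swap$,
exchanges $0$ and $1$.

A \emph{transition} $t:P\step{a}R$ is a derivation built from the rules of
Figure~\ref{fig:rules}, and $\tgt(t)$ is its target $R$.

\begin{figure}[ht]
\small
\begin{mathpar}
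\inferrule*[left=In]{ }{\inp{x}.P\step{\inp{x}}P}
\and
\inferrule*[left=Out]{ }{\out{x}{y}.P\step{\out{x}{y}}P}
\and
\inferrule*[left=Sum]{P\step{a}R}{P+Q\step{a}R}
\and
\inferrule*[left=Rep]{P\mid{!P}\step{a}R}{{!P}\step{a}R}
\\
\inferrule*[left=Par]{P\step{c}R}{P\mid Q\step{c}R\mid Q}
\and
\inferrule*[left=Par]{P\step{b}R}{P\mid Q\step{b}R\mid\push^*Q}
\\
\inferrule*[left=Com]{P\step{\inp{x}}R \\ Q\step{\out{x}{y}}S}
  {P\mid Q\step{\tau}(\pop\,y)^*R\mid S}
\and
\inferrule*[left=Close]{P\step{\inp{x}}R \\ Q\step{\bout{x}}S}
  {P\mid Q\step{\tau}\nu(R\mid S)}
\\
\inferrule*[left=Open]{P\step{\out{x+1}{0}}R}{\nu P\step{\bout{x}}R}
\and
\inferrule*[left=Res]{P\step{\push^*c}R}{\nu P\step{c}\nu R}
\and
\inferrule*[left=Res]{P\step{\push^*b}R}{\nu P\step{b}\nu(\swap^*R)}
\end{mathpar}
\caption{Transition rules. \rn{Sum}, \rn{Par}, \rn{Com} and \rn{Close} also
have mirror images.}
\label{fig:rules}
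\end{figure}

\subsection{Processes as trees}
\label{sec:trees}

Our trees are ordered and have their root at the top. ``Above'' means ``is a
proper ancestor of''. Two nodes \emph{meet} at their lowest common ancestor,
which may be one of the two.

\begin{definition}[Tree of a process]
The tree of $\Gamma\vdash P$ is a chain of $\Gamma$ nodes labelled $\nu$,
followed by a node $\star$, followed by the syntax tree of $P$ drawn as
follows.
\begin{enumerate}
\item An input prefix is followed by an extra $\nu$ node, its
  \emph{parameter}. Thus the \emph{binders} are exactly the $\nu$ nodes.
\item A replication $!Q$ is a binary node labelled $!$, whose subtrees are
  drawn from $Q$ and from $!Q$. The tree may be infinite, but each node has
  finite depth.
\item An index $i$ at a prefix is replaced by a \emph{link} to the $(i+1)$th
  binder on the way from that prefix to the root. Each prefix has a link to
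  its \emph{channel}, and an output also has a link to its \emph{payload}.
\end{enumerate}
\end{definition}

We can read $\Gamma$ and $P$ back from the tree, by skipping parameters and
the right subtrees of replications and counting binders along each link. We
therefore identify a process in context with its tree, up to isomorphism. The
binders above $\star$ are \emph{the context}, and we name them by their
indices, the lowest being $0$.

When we edit a tree, a link follows its binder wherever that binder moves.
Deleting nodes leaves the vertical and left-to-right order of the remaining
nodes unchanged.

At a prefix lying under $n$ binders of $P$, the renaming $\rho^*$ acts as
$\rho+n$. So $\rho^*$ replaces the context and redirects the links to each
context binder $x$ to $\rho x$, and does nothing else. In particular:
\begin{itemize}
\item $\push^*$ adds an unused binder at the bottom of the context;
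\item $(\pop\,y)^*$ deletes the lowest binder of the context, redirecting its
  links to $y$;
\item $\swap^*$ exchanges the two lowest binders of the context.
\end{itemize}
Also, the trees of $\Gamma\vdash\nu P$ and $\Gamma+1\vdash P$ differ only in
whether one binder is just below or just above $\star$. We need no other facts
about indices.

\subsection{Transitions as edits}

A prefix is \emph{active} if no prefix is above it. Two prefixes are
\emph{parallel} if they meet at a node labelled $\mid$ or $!$.

\begin{definition}[Redex]
A \emph{redex} is either
\begin{itemize}
\item a single active prefix whose channel is in the context, in which case
  its \emph{site} is $\star$; or
\item a pair of parallel active prefixes, an input and an output with the same
  channel, in which case its \emph{site} is the node where they meet.
\end{itemize}
The \emph{object} of a redex is the payload of its output if it has an output,
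and otherwise the parameter of its input. The \emph{action} of a pair is
$\tau$. The action of a single input with channel $x$ is $\inp{x}$. The action
of a single output with channel $x$ and object $y$ is $\out{x}{y}$ if $y$ is
in the context, and $\bout{x}$ if not.
\end{definition}

Thus the action is bound exactly when the site is $\star$ and the object is
below it.

\begin{definition}[Firing]
Let $r$ be a redex of $T$ with object $y$ and site $m$. The tree $T\cdot r$ is
obtained in two stages.
\begin{description}
\item[Commit.] Relabel as $\mid$ every $!$ above a prefix of $r$. Delete every
  $+$ above a prefix of $r$, together with its branch that contains no prefix
  of $r$. Delete the prefixes of $r$. If $r$ is a pair, delete the parameter
  of its input, redirecting the links to that parameter to $y$.
\item[Lift.] Apply the operation $L_{y,m}$: if $y$ is below $m$, remove $y$
  and reinsert it as the parent of $m$; otherwise do nothing.
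\end{description}
\end{definition}

The treatment of $+$ is unambiguous because the prefixes of a pair do not meet
at a choice.

\begin{example}[Firing]
In named notation, the process $(\nu y)(\out{x}{y}.P+R)\mid{!x(z).Q}$ has a
redex made of the output and the first copy of the input. Committing discards
$R$, unfolds the replication once and redirects $z$ to $y$. Lifting moves $y$
above the outer parallel composition. The result is
$(\nu y)(P\mid(Q\{y/z\}\mid{!x(z).Q}))$.
\end{example}

A derivation $t$, read from its conclusion to its axioms, traces paths down
the tree of its source, with \rn{Rep} treating a $!$ node as a $\mid$ node.
Each path ends at an active prefix. Let $r(t)$ be the set of these prefixes.

\begin{lemma}[Transitions are edits]
\label{lem:edit}
Let $T$ be the tree of a process. The map $t\mapsto r(t)$ is a bijection from
the transitions of that process to the redexes of $T$. The action of $t$ is
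the action of $r(t)$, and $\tgt(t)=T\cdot r(t)$.
\end{lemma}

\begin{proof}
Let $r$ be a finite non-empty set of active prefixes. We show that $r$ is of
the form $r(t)$ if and only if it is a redex, and that $t$ is then unique and
has the stated action and target. The proof is by induction on the greatest
depth below $\star$ of a member of $r$, with cases on the top operator of the
process. When $r$ is a redex, $y$ denotes its object.

\emph{Prefix.} The top prefix is the only active one. It is a redex and
corresponds to \rn{In} or \rn{Out}. Firing deletes it and, for an input, lifts
its parameter into the context.

\emph{Choice.} A derivation stays within one branch, and so does a redex. The
redexes in that branch, and their actions, are those of the summand.
Committing discards the choice and the other branch, as \rn{Sum} does.

\emph{Parallel composition, $r$ on one side.} Only \rn{Par} can apply. The
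redexes on that side, and their actions, are those of the component. Firing
leaves the other component alone, except that a bound action adds a binder to
its context. This is the effect of $\push^*$.

\emph{Parallel composition, $r$ on both sides.} Only \rn{Com} and \rn{Close}
can apply. By induction, their premises require a single input on one side and
a single output on the other, with a common channel in the context. This is
exactly the condition for $r$ to be a redex, since a channel common to the two
sides must lie above both. Again by induction, the premises commit the two
sides, and the input premise lifts its parameter $z$ to index $0$. If $y$ is
in the context, the rule is \rn{Com}, and $(\pop\,y)^*$ replaces $z$ by $y$.
Otherwise the rule is \rn{Close} and the output premise lifts $y$ to index
$0$. Forming $\nu(R\mid S)$ then identifies $z$ with $y$ and makes $y$ the
parent of the site. In both cases the target is $T\cdot r$.

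\emph{Restriction $\nu P$.} Let $v$ be the top binder. Moving $v$ above
$\star$ gives the tree of $P$. This has the same redexes as $T$, together with
the single active prefixes with channel $v$, whose actions are accepted by
neither \rn{Open} nor \rn{Res}. Let $r$ be a redex of $T$ with action $a$, and
let $R$ be the result of firing it in $P$.
\begin{itemize}
\item If $r$ is a single output with object $v$, then $a=\bout{x}$ for some
  $x$, and the action in $P$ is $\out{x+1}{0}$. The rule is \rn{Open}. Firing
  in $T$ lifts $v$ above $\star$, so $T\cdot r=R$.
\item Otherwise the action in $P$ is $\push^*a$, the rule is \rn{Res}, and
  firing makes the same edits in both trees. If $a$ is not bound, the results
  differ only in the order of $v$ and $\star$, so $T\cdot r=\nu R$. If $a$ is
  bound, then reading downwards $R$ has the chain $v,y,\star$ where $T\cdot r$
  has $y,\star,v$. So $T\cdot r=\nu(\swap^*R)$.
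\end{itemize}

\emph{Replication.} The trees of $!P$ and $P\mid{!P}$ differ only in one
label, which has no bearing on redexes or actions and is overwritten by
committing. So \rn{Rep} reduces this case to the two for parallel composition.
\end{proof}

The proof also shows that a pair is derived using \rn{Close}, at its site,
exactly when its object is below its site. The binder extruded by a bound
output or by \rn{Close} is the object.

\section{Concurrency, residuals and cofinality}
\label{sec:concurrency}

\subsection{Concurrent transitions}

\begin{definition}[Concurrency]
The relation $t\smile t'$, on transitions with a common source, is generated
by two clauses.
\begin{enumerate}
\item Both end in \rn{Sum} on the same side, or both in rules for $\nu$, or
  both in \rn{Rep}, and their premises are concurrent.
\item Both end in rules for $\mid$, and on each side where both have a
  premise, those premises are concurrent.
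\end{enumerate}
\end{definition}

This is the relation of \citet{pc18}. The first clause abbreviates six of
their rules. The second abbreviates the other 21, one for each unordered pair
drawn from \rn{Par}, \rn{Com}, \rn{Close} and their mirror images.

\begin{lemma}
\label{lem:concurrent}
$t\smile t'$ if and only if every prefix of $r(t)$ is parallel to every prefix
of $r(t')$.
\end{lemma}

\begin{proof}
By induction on $t$. Both conditions fail for two axioms, and for opposite
branches of a choice. Prefixes on opposite sides of a parallel composition are
parallel. Every remaining comparison passes to the premises.
\end{proof}

\subsection{Residuals of concurrent transitions}

Fix $t\smile t'$, with source $T$. Let their redexes be $r$ and $r'$, with
objects $y,y'$ and sites $m,m'$. Each of $r$ and $r'$ prescribes certain
deletions, relabellings and redirections when it is committed in $T$. Let
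$T_0$ be the result of making all of these at once. The definition of $T_0$ is
symmetric in $r$ and $r'$.

\begin{lemma}[Only lifts interfere]
\label{lem:independent}
The set $r'$ is a redex of $T\cdot r$, with the same channel, object and site
as in $T$, and
\[
T\cdot r\cdot r' \;=\; L_{y',m'}(L_{y,m}(T_0)).
\]
\end{lemma}

\begin{proof}
Take $p'\in r'$, and let $k$ be the lowest node at which $p'$ meets a prefix
of $r$. By Lemma~\ref{lem:concurrent}, $k$ is labelled $\mid$ or $!$. Let $S$
be the subtree that contains $p'$ and is rooted at a child of $k$.

The subtree $S$ contains no prefix of $r$. It therefore contains no node above
such a prefix and no parameter of one, and in particular neither $y$ nor $m$.
It is not discarded, because $k$ is above a prefix of $r$ and is not a choice.
None of its links is redirected, because a parameter of $r$ is above no node
of $S$. So firing $r$ leaves $S$ exactly as it was.

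The path from the root to $k$ is shared by $p'$ and a prefix of $r$.
Committing $r$ therefore does to this path just what committing $r'$ would do:
it relabels the replications and resolves the choices towards $k$. It deletes
no other node of the path, and the lift can only move a binder upwards.

Hence the prefixes of $r'$ stay active and keep their links, their parameter
and their site, and a channel in the context stays there. This proves the
first claim. What remains of committing $r'$ takes place inside the subtrees
$S$, one for each $p'$, and is the same as it was in $T$. These subtrees
contain neither $y$ nor $m$, so we may make those edits before $L_{y,m}$
rather than after it. Together with committing $r$ they produce $T_0$, and the
two lifts follow.
\end{proof}

\begin{definition}[Residual]
\label{def:residual}
The residual $t'/t$ is the transition from $\tgt(t)$ whose redex is $r'$. It
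exists and is unique by Lemmas~\ref{lem:edit} and~\ref{lem:independent}.
\end{definition}

Perera and Cheney instead define residuals by recursion on derivations. To
compare the definitions, let the \emph{outline} of a transition be what
remains of it after erasing all names and actions and all uses of \rn{Open},
\rn{Res} and \rn{Rep}. Writing $\bullet$ for an axiom and $\idle$ for an idle
side, outlines have the form
\[
s ::= \bullet \;\big|\; s+\idle \;\big|\; \idle+s \;\big|\;
  (s\mid\idle) \;\big|\; (\idle\mid s) \;\big|\; (s\mid s).
\]

\begin{lemma}
\label{lem:agree}
Definition~\ref{def:residual} agrees with the residual of \citet{pc18}.
\end{lemma}

\begin{proof}
An outline records the turns that lead to the prefixes of a transition. By
Lemma~\ref{lem:edit}, a transition is determined by its source and its
outline. The proof of Lemma~\ref{lem:independent} shows that the paths to $r'$
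lose exactly the choices above prefixes of $r$. So the outline of $t'/t$ is
computed from those of $t'$ and $t$ by
\[
(s'+\idle)/(s+\idle)=(\idle+s')/(\idle+s)=s'/s,
\qquad
(s_1'\mid s_2')/(s_1\mid s_2)=(s_1'/s_1\mid s_2'/s_2),
\]
with the conventions $s'/\idle=s'$ and $\idle/s=\idle$.

Now take outlines in Perera and Cheney's equations, noting that renaming a
derivation does not change its outline. Their equation for choice becomes the
first of the above. Each of their equations for $\mid$ becomes an instance of
the second, whatever the actions involved. Each of their equations for $\nu$
and $!$ becomes $s'/s=s'/s$. By induction their residual has the same outline
as ours, and it has the same source.
\end{proof}

\subsection{Cofinality}

\begin{definition}[Braids]
Processes $Q,Q'$ in a context $\Gamma+2$ are related by a \emph{free braid},
written $Q\ltimes Q'$, if $Q=\swap^*Q'$. A \emph{bound braid} $Q\rtimes Q'$ is
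a decomposition $Q=C[\nu\nu U]$, $Q'=C[\nu\nu U']$ with $U\ltimes U'$, where
$C$ is a term with one hole, and only $+$, $\mid$, $\nu$ and $!$ occur above
the hole.
\end{definition}

These decompositions correspond one-to-one to the derivations of Perera and
Cheney's inductively defined bound braids. Figure~\ref{fig:cases} gives their
five kinds of concurrent pair, which are exhaustive up to exchanging $t$ and
$t'$.

\begin{figure}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lp{6.2cm}ccc}
 & $t\smile t'$ with actions $a,a'$ & action of $t'/t$ & action of $t/t'$
 & targets\\ \hline
(i) & neither bound, other than (v) & $a'$ & $a$ & $Q=Q'$\\
(ii) & $a$ bound, $a'$ not & $\push^*a'$ & $a$ & $Q=Q'$\\
(iii) & both bound, other than (iv) & $\push^*a'$ & $\push^*a$
 & $Q\ltimes Q'$\\
(iv) & $a=\bout{x}$ and $a'=\bout{z}$, extruding the same binder
 & $\out{z+1}{0}$ & $\out{x+1}{0}$ & $Q=Q'$\\
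(v) & both use \rn{Close} at the same parallel composition, extruding
 distinct binders & $\tau$, by \rn{Close} & $\tau$, by \rn{Close}
 & $Q\rtimes Q'$
\end{tabular}
\caption{The five kinds of concurrent pair, with $Q=\tgt(t'/t)$ and
$Q'=\tgt(t/t')$.}
\label{fig:cases}
\end{figure}

Say that $L_{y,m}$ and $L_{y',m'}$ \emph{collide} if $m=m'$, the binders $y$
and $y'$ are distinct, and both are below $m$.

\begin{lemma}[Lifts commute unless they collide]
\label{lem:lifts}
Let $y,y'$ be binders of a tree and let $m,m'$ be nodes that are not binders.
If $L_{y,m}$ and $L_{y',m'}$ do not collide, applying them in either order
gives the same tree. If they collide, one order gives the chain $y,y',m$, the
other gives $y',y,m$, and the results are otherwise the same.
\end{lemma}

\begin{proof}
Suppose $y=y'$. This binder only moves up its own path to the root. In either
order it ends as the parent of the highest of those nodes among $m,m'$ that
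are above it, and it stays put if there are none.

Suppose $y\neq y'$. Moving one binder does not change whether the other is
below its site. If at most one is below its site, both orders make the same
move, or none. If both are, both orders remove $y$ and $y'$ and reinsert them
directly above $m$ and $m'$. The order matters only if $m=m'$, when the second
binder to arrive lands between the first and $m$.
\end{proof}

We can now prove the diamond lemma, Theorem~1 of \citet{pc18}.

\begin{theorem}[Cofinality of residuals]
\label{thm:diamond}
Suppose $t\smile t'$. Then the actions of $t'/t$ and $t/t'$, and the relation
between their targets $Q$ and $Q'$, are as given in Figure~\ref{fig:cases}.

The braiding is unique in the following sense. In cases (i)--(iv) it is just
an equation between terms. In case (v) exactly one bound braid $Q\rtimes Q'$
is located at the two extruded binders, and if $Q\neq Q'$ there is no other
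bound braid from $Q$ to $Q'$.
\end{theorem}

\begin{proof}
\emph{Actions.} By Lemma~\ref{lem:independent}, $t'/t$ has the channel, object
and site of $t'$. If $a$ is not bound, firing $r$ leaves the context
unchanged, so the action is still $a'$. If $a$ is bound, $y$ joins the context
as index $0$ and the other indices increase by one. The action is then
$\push^*a'$, unless $r'$ is a single prefix whose object is also $y$. A
parameter is the object of no redex other than its own input, so in this
exception both prefixes are outputs. This is case (iv), and the payload of
$r'$ is now index $0$. The argument for $t/t'$ is symmetric.

\emph{Targets.} By Lemmas~\ref{lem:edit} and~\ref{lem:independent},
\[
Q=L_{y',m'}(L_{y,m}(T_0)),\qquad Q'=L_{y,m}(L_{y',m'}(T_0)).
\]
An object is below its site in $T_0$ exactly when it is so in $T$. A collision
at $\star$ therefore means that both actions are bound and their objects are
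distinct, which is case (iii). A collision at any other site means that both
transitions use \rn{Close} there on distinct binders, which is case (v). In
the other three cases Lemma~\ref{lem:lifts} gives $Q=Q'$.

In case (iii), Lemma~\ref{lem:lifts} says that $Q$ and $Q'$ differ by
exchanging the two lowest binders of the context. Thus $Q=\swap^*Q'$.

In case (v), each object is still below $m$ after the other has been lifted,
so both residuals use \rn{Close}. The targets differ by exchanging the two
binders directly above $m$. No prefix is above $m$, and every choice and
replication above $m$ has been committed. Reading the trees back gives
$Q=C[\nu\nu(\swap^*U')]$ and $Q'=C[\nu\nu U']$, with only $\mid$ and $\nu$
above the hole of $C$. This is a bound braid.

\emph{Uniqueness.} A bound braid from $Q$ is determined by the position of its
two binders. It changes only indices that refer to one of them, making each
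refer to the other. If $Q\neq Q'$, any index at which the terms differ
therefore identifies both binders, and so identifies the braid.
\end{proof}

Perera and Cheney state uniqueness without a proviso. If bound braids are
counted as derivations, the proviso $Q\neq Q'$ cannot be dropped, as
Example~\ref{ex:bound} shows.

\subsection{Examples of braiding}

We use named notation, in which a link is simply a name.

\begin{example}[Free braid]
The two outputs of $(\nu y)(\nu y')(\out{x}{y}.P\mid\out{z}{y'}.R)$ collide at
$\star$. Both orders leave $P\mid R$, in a context that ends with $y,y'$ or
with $y',y$.
\end{example}

\begin{example}[Bound braid]
\label{ex:bound}
In
\[
\bigl((\nu y)\out{x}{y}.\nil\mid(\nu y')\out{z}{y'}.\nil\bigr)
\mid\bigl(x(u).P\mid z(v).R\bigr)
\]
the two synchronisations collide at the outer parallel composition. The
targets are $(\nu y)(\nu y')U$ and $(\nu y')(\nu y)U$, where
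$U=(\nil\mid\nil)\mid(P\{y/u\}\mid R\{y'/v\})$.

Now take $P=R=\nil$ and put the process in parallel with $\nu\nu\nil$. Both
targets become the de Bruijn term $\nu\nu U\mid\nu\nu\nil$. This is related to
itself by two bound braids, one on each side. Only the left one is located at
the extruded binders.
\end{example}

\begin{example}[One binder, two sites]
In $\bigl((\nu y)(\out{x}{y}.\nil\mid\out{z}{y}.\nil)\mid x(u).P\bigr)\mid
z(v).R$ both synchronisations have object $y$. If the one on $x$ goes first,
$y$ is lifted twice. If the one on $z$ goes first, $y$ goes straight to the
higher site, and the residual uses \rn{Com} in place of \rn{Close}. The
derivations differ, but the targets are equal.
\end{example}

\section{Causal equivalence}
\label{sec:causal}

To permute two transitions inside a trace, we must carry the rest of the trace
across their braiding. Call the trees of two processes \emph{braided} if they
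are equal, or differ by exchanging two binders that are parent and child and
have only $\nu$, $\star$ and $\mid$ nodes above them. Below $\star$, such an
exchange is a bound braid. Above $\star$, it is the renaming $\swap+\Delta$,
where $\Delta$ counts the context binders beneath the pair; this is Perera and
Cheney's generalised free braid. The proof of Theorem~\ref{thm:diamond} shows
that $Q$ and $Q'$ are braided.

\begin{lemma}[Transport]
\label{lem:transport}
Braided trees $T,T'$ have the same redexes, and for each redex $r$ the trees
$T\cdot r$ and $T'\cdot r$ are braided.
\end{lemma}

\begin{proof}
The exchange alters only the relative order of the two binders, on which
redexes, objects and sites do not depend. Firing deletes neither binder, since
no prefix or choice is above them. It inserts nothing between them, since a
site is not a binder. If it lifts one of the two, the results are equal.
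Otherwise they differ by the same exchange, and the only node that can have
been added above the pair is a binder.
\end{proof}

Given a braiding $\gamma$ between $Q$ and $Q'$ and a trace $\vec u$ from $Q$,
we thus obtain a trace $\vec u/\gamma$ from $Q'$ that fires the same redexes.
\emph{Causal equivalence} $\simeq$ is the reflexive and transitive closure of
the transpositions
\[
\vec s\cdot t\cdot(t'/t)\cdot\vec u \;\simeq\;
\vec s\cdot t'\cdot(t/t')\cdot(\vec u/\gamma),
\]
where $t\smile t'$ and $\gamma$ is the braiding of Theorem~\ref{thm:diamond}.

\begin{theorem}
Causal equivalence is an equivalence relation. A chain of $n$ transpositions
determines a chain of $n$ braidings between the targets of its first and last
traces. Each is an equality, a generalised free braid or a single bound braid.
\end{theorem}

\begin{proof}
Transporting $\vec u/\gamma$ back across $\gamma$ fires the same redexes again
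and so returns $\vec u$. Hence transposition is symmetric. The two sides of a
transposition have braided targets, by Theorem~\ref{thm:diamond} and one use
of Lemma~\ref{lem:transport} for each step of $\vec u$.
\end{proof}

At this point Perera and Cheney enlarge the class of bound braids, so that a
braid can be discarded by a choice or copied by a replication. The braids that
arise from concurrent transitions never lie under either operator, so we do
not need the larger class.

\section{Related work}
\label{sec:related}

The calculus, the concurrency relation, the braids and the five-way
classification are due to \citet{pc18}, following an earlier workshop paper
\citep{pc15}. They build on the proved transitions of \citet{bc89}, which
\citet{dp99} adapted to the $\pi$-calculus. Our outlines, and the equations
for their residuals, are essentially Boudol and Castellani's.

The closest short argument we know is that of \citet{beffara09}, who labels
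transitions with prefix positions and shows that transitions at independent
positions commute. His calculus is finite and has neither free output nor
choice. It also identifies $(\nu x)(\nu y)P$ with $(\nu y)(\nu x)P$, which
erases the distinction that a bound braid records. His proof is an induction
on one derivation with cases on the other.

Lemma~\ref{lem:edit} is in the spirit of the reduction ``at a distance'' of
\citet{accattoli13}, where communication is described by the contexts around
two prefixes. That description matches the usual reduction relation up to
structural congruence. We need the exact target of each labelled transition,
including visible ones, and this is what the lift and the marker $\star$
provide. Drawing bound variables as links goes back to \citet{bourbaki54}, and
reading a replication as an infinite composition is standard; see, for
example, \citet{engelfriet96}.

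Diamond properties are also known for $\pi$-calculi whose states carry extra
structure, such as memories \citep{ckv13}, extruder histories \citep{hjn17} or
located aliases \citep{ahj22}. These works address the causal dependencies
created when one name has several extruders, a problem studied by
\citet{cvy12}. Their theorems concern different transition systems from the
one considered here. In our proof, several extruders of one name are the case
$y=y'$ of Lemma~\ref{lem:lifts}.

\paragraph{Mechanised treatments.}
Besides Perera and Cheney's Agda development, \citet{acpu26} have verified the
corresponding square property in Beluga for a reversible CCS, which has no
name passing.

\section{Conclusions and future work}
\label{sec:conclusion}

The diamond lemma for the $\pi$-calculus reduces to a fact about moving two
nodes in a tree. The renamings in the transition rules only record where a
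binder has gone, and Lemma~\ref{lem:edit} deals with them once, for a single
transition. Free and bound braids then have a common cause: two binders are
lifted to the same site, where they stay in order of arrival.

A natural next step is to mechanise the argument, which would require a
convenient representation of node identity. Another is to treat polyadic
communication, where one transition may lift several binders and we would
expect a collision to exchange two blocks of them.

\end{document}
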